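\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ent}{Ent}

\title{Transportation inequalities for Gibbs measures:\\ Beyond the Dobrushin condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a continuum gas with non-negative pair interaction and Dobrushin constant $D<e$, we prove a transportation inequality with Poissonian deviation function. The threshold $e$ is optimal, and the constant is optimal up to a factor less than $e$. For a given interaction and any activity, we show that the weighted transportation inequalities, the $L^1$-log-Sobolev inequality and a variance bound for linear observables are equivalent.
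\end{abstract}

\section{Introduction}

\textit{Transportation inequality $W_1H$.} Consider a lower semi-continuous metric $d$ on a Polish space $\mathcal X$. For probability measures $\mu,\nu$ on $\mathcal X$, write $W_{1,d}(\nu,\mu)$ for the infimum of $\int d\dd\pi$ over their couplings $\pi$, and $H(\nu|\mu)$ for the relative entropy. Lower bounds for $H$ in terms of $W_{1,d}$ are dual to estimates of Laplace transforms.

\begin{theorem}[Gozlan and L\'eonard \cite{GL}]\label{GL}
Let $\alpha:\R^+\to\R^+$ be convex and non-decreasing with $\alpha(0)=0$, let $\alpha^*(\lambda)=\sup_{r\ge0}(\lambda r-\alpha(r))$, and let $\mu$ have a finite first moment. Then $\alpha(W_{1,d}(\nu,\mu))\le H(\nu|\mu)$ for all $\nu$ if and only if
\[
\log\mu\big(e^{\lambda(F-\mu(F))}\big)\le\alpha^*(\lambda),\qquad\lambda\ge0,
\]
for all bounded measurable $1$-Lipschitz $F$. In that case $\mu(F\ge\mu(F)+r)\le e^{-\alpha(r)}$ for all measurable $1$-Lipschitz $F$.
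\end{theorem}

The Poissonian deviation functions are
\[
h_c(r)=c\,h(r/c),\qquad h(r)=(1+r)\log(1+r)-r .
\]
They decrease in $c$, and $h_c^*=ch^*$ with $h^*(\lambda)=e^\lambda-1-\lambda$.

\medskip
\textit{The continuum gas.} Let $E\subset\R^d$ be compact with volume $|E|>0$, and let $\Omega$ be the space of finite point measures on $E$. For continuous $\varphi>0$, put $d_\varphi(\omega,\omega')=\int\varphi\dd|\omega-\omega'|$. Thus $d_1$ is the total variation distance. The metric $d_\varphi$ is lower semi-continuous, and $F$ is $1$-Lipschitz for it exactly when $D_xF(\omega):=F(\omega+\delta_x)-F(\omega)$ satisfies $|D_xF|\le\varphi(x)$; see \cite[Section 2]{MSWW}.

Let $\phi:\R^d\to[0,+\infty]$ be even and measurable, let $z>0$, and assume that
\[
g:=1-e^{-\phi}\in L^1(\R^d),\qquad D:=z\int_{\R^d}g(y)\dd y .
\]
Given a boundary condition $\{y_k\}\subset\R^d\setminus E$, the Gibbs measure $P^\phi$ has density proportional to
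\[
\exp\Big(-\sum_{i<j}\phi(x_i-x_j)-\sum_{i,k}\phi(x_i-y_k)\Big),\qquad\omega=\sum_i\delta_{x_i},
\]
with respect to the Poisson measure of intensity $z\dd x$ on $E$. The main theorem of Ma, Shen, Wang and Wu \cite[Theorem 4.1]{MSWW} is that, if $D<1$,
\begin{equation}\label{old}
h_{z|E|}\big((1-D)W_{1,d_1}(Q,P^\phi)\big)\le H(Q|P^\phi)\qquad\text{for all }Q .
\end{equation}

Under the same condition, Dai Pra and Posta \cite{DP} proved the $L^1$-log-Sobolev inequality. Erbar, Huesmann and Stange \cite{EHS} recently obtained Talagrand and HWI inequalities for a non-local distance, again under a Dobrushin condition.

Other properties of the gas are known in larger regions. Michelen and Perkins \cite{MP1,MP2} proved uniqueness and analyticity for $D<e$, and then for $z<e/\Delta_\phi$, where $\Delta_\phi\le\int g$ is their potential-weighted connective constant. Kuchukova, Vempala and Zhang \cite{KVZ} proved the Poincar\'e inequality for $z<e/\Delta_\phi$. Kondratiev, Kuna and Ohlerich \cite{KKO} proved it under the condition
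\begin{equation}\label{beta}
z\beta<1,\qquad \beta:=\sup_\xi\big(-\hat g(\xi)\big)\ge0,\qquad \hat g(\xi)=\int g(x)\cos\langle\xi,x\rangle\dd x .
\end{equation}
From this, G\"obel et al.\ \cite{GJ} derived spatial mixing, analyticity and optimal mixing of block dynamics for exponentially decaying potentials. A Poincar\'e inequality by itself gives only exponential concentration. We know of no transportation inequality for $P^\phi$ in these larger regions.

\medskip
\textit{Objective and organization.} Let $w(D)\ge0$ be the solution of $we^w=D$. Then $w(D)\le D$, and $w(D)<1$ if and only if $D<e$. We prove the following.
\begin{enumerate}
\item[(1)] For every $D<e$ (Theorem \ref{main}),
\begin{equation}\label{new}
h_{z|E|/(1-w(D))}\big(W_{1,d_1}(Q,P^\phi)\big)\le H(Q|P^\phi)\qquad\text{for all }Q.
\end{equation}
The factor $1/(1-w(D))$ cannot be taken below $e^{-w(D)}/(1-w(D))$. For $D\ge e$, no factor depending only on $D$ works (Proposition \ref{sharp}).
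\item[(2)] For fixed $\phi$ and $z$, the transportation inequalities for all the metrics $d_\varphi$ hold uniformly in $E$ if and only if $\Var(\omega(f))\le\chi z\int_Ef^2$ holds uniformly in $E$. This is also equivalent to the $L^1$-log-Sobolev inequality (Theorem \ref{equiv}).
\item[(3)] Consequently, all these inequalities hold if $z<e/\Delta_\phi$ or $z\beta<1$. If $\hat g\ge0$, they hold at every activity with the constants of the Poisson measure (Corollary \ref{cor}).
\end{enumerate}

As an example, take $F(\omega)=\omega(f)/|E|$ with $|f|\le M$. Since $h(r)\ge\frac r2\log(1+r)$, (\ref{new}) yields, for all $D<e$ and $r>0$,
\[
P^\phi\big(F>P^\phi(F)+r\big)\le\exp\Big(-\frac{|E|r}{2M}\log\Big(1+\frac{(1-w(D))r}{zM}\Big)\Big).
\]
The bound obtained from (\ref{old}) needs $D<1$ and contains $(1-D)r$ at both places.

Section \ref{s2} estimates the effect of one added point and describes a way of revealing the configuration. Section \ref{s3} combines these tools through a maximum principle to prove (1). Section \ref{s4} proves (2) and (3). What is left undecided is stated in Remarks \ref{gap} and \ref{last}.

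\section{Gibbs point processes}\label{s2}

\textit{Variable activity.} An \emph{activity} is a bounded measurable function $a:E\to\R^+$. Functions $G$ on $\Omega$ are assumed measurable with $|G(\omega)|\le C^{1+\omega(E)}$ for some $C$, so that the series below can be differentiated term by term. Set
\[
\nu_a(G)=\sum_{n\ge0}\frac1{n!}\int_{E^n}G\Big(\sum_i\delta_{x_i}\Big)\prod_{i<j}\big(1-g(x_i-x_j)\big)\prod_ia(x_i)\dd x_i ,
\]
$Z(a)=\nu_a(1)$ and $P_a=\nu_a/Z(a)$. Then $P^\phi=P_a$ for $a=z\exp(-\sum_k\phi(\cdot-y_k))\le z$. The symbols $\Var_a$, $\Cov_a$, $\Ent_a$ refer to $P_a$.

Write $g_x=g(\cdot-x)$. For $\eta=\sum_i\delta_{x_i}\in\Omega$, put
\[
a^\eta=a\prod_i(1-g_{x_i}),\qquad G^\eta=G(\eta+\cdot),
\]
abbreviated to $a^x$ and $G^x$ when $\eta=\delta_x$. Define
\[
p_a(x)=e^{-u_a(x)}=\frac{Z(a^x)}{Z(a)}\le1,\qquad \rho_a=ap_a,\qquad\nabla_aG(x)=P_{a^x}(G^x)-P_a(G).
\]
The following identities are read off the series:
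\begin{gather}
\nu_{a+b}(G)=\int\nu_{b^\eta}(G^\eta)\,\nu_a(\mathrm d\eta),\label{split}\\
\nu_{a^x}(G)=\int G(\omega)\prod_{y\in\omega}(1-g_x(y))\,\nu_a(\mathrm d\omega),\label{palm}\\
P_a\big(\omega(f)G\big)=\int\rho_a(x)f(x)P_{a^x}(G^x)\dd x .\label{gnz}
\end{gather}
Here and below $f$ is bounded and measurable. In particular, $\rho_a$ is the intensity of $P_a$, and
\begin{equation}\label{cov}
\Cov_a(\omega(f),G)=\int\rho_af\,\nabla_aG\dd x .
\end{equation}
If $a_t=a+tb\ge0$, with $b$ bounded and of any sign, then $\frac{\mathrm d}{\mathrm dt}\nu_{a_t}(G)=\int b(x)\nu_{a_t^x}(G^x)\dd x$. Hence
\begin{equation}\label{der}
\frac{\mathrm d}{\mathrm dt}\log Z(a_t)=\int b\,p_{a_t}\dd x,\qquad \frac{\mathrm d}{\mathrm dt}P_{a_t}(G)=\int b\,p_{a_t}\nabla_{a_t}G\dd x .
\end{equation}
The choice $a_t=a(1-tg_x)$ gives two recursions, of the kind used in \cite{MP1}:
\begin{equation}\label{rec}
u_a(x)=\int_0^1\!\!\int ag_xp_{a_t}\dd y\dd t,\qquad
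P_a(G)-P_{a^x}(G)=\int_0^1\!\!\int ag_xp_{a_t}\nabla_{a_t}G\dd y\dd t .
\end{equation}
So $0\le u_a\le D$ and $e^{-D}a\le\rho_a\le a$ whenever $a\le z$.

\medskip
\textit{The effect of one point.} Let $s_a(x)$ be the supremum of $|\nabla_a[\omega(f)](x)|$ over $|f|\le1$. By (\ref{cov}), the covariance measure $\Sigma$ of $P_a$ on $E\times E$ satisfies $|\Sigma|(\mathrm dx\times E)=\rho_as_a\dd x$. As $\Sigma$ is symmetric and $2|f(x)f(y)|\le f(x)^2+f(y)^2$,
\begin{equation}\label{schur}
\Var_a(\omega(f))\le\int\rho_as_af^2\dd x .
\end{equation}
If $|D_xF|\le1$ everywhere, then $|F(\omega)-F(0)|\le\omega(E)$. This gives the crude bound
\begin{equation}\label{crude}
|\nabla_aF|\le1+2z|E|,\qquad a\le z .
\end{equation}
The next lemma removes the volume from (\ref{crude}). It is a counterpart, for Lipschitz functions in the continuum, of the optimal influence bound of Chen and Jiang \cite{CJ} for the hard-core model on graphs. Recursive Wasserstein estimates for that model appear in Chen and Feng \cite{CF}.

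\begin{lem}\label{one}
Let $D<e$, $w=w(D)$ and $S=1/(1-w)$. If $a\le z$ and $|D_xF|\le1$ everywhere, then
\[
|\nabla_aF|\le1+S\min(u_a,w)\le S,\qquad p_a|\nabla_aF|\le Se^{-w}.
\]
Consequently,
\begin{equation}\label{lin}
\Var_a(\omega(f))\le S\int\rho_af^2\dd x,\qquad\Var_a(\omega(f))\le Se^{-w}\int af^2\dd x .
\end{equation}
\end{lem}

\begin{proof}
Let $S_0$ be the supremum of $|\nabla_aF(x)|$ over all such $a$, $F$ and all $x\in E$. It is finite by (\ref{crude}), and $S_0\ge1$ (take $a=0$). By (\ref{rec}),
\begin{equation}\label{one1}
|\nabla_aF(x)|\le1+\int_0^1\!\!\int ag_xp_{a_t}|\nabla_{a_t}F|\dd y\dd t\le1+S_0u_a(x).
\end{equation}
Differentiation in $u$ shows that
\begin{equation}\label{max}
\max_{u\ge0}e^{-u}(1+Tu)=Te^{-(1-1/T)},\qquad T\ge1 .
\end{equation}
With $v=1-1/S_0$, it follows that $p_a|\nabla_aF|\le S_0e^{-v}$ for all $a\le z$. Insert this in the middle term of (\ref{one1}). We get $S_0\le1+DS_0e^{-v}$, that is, $ve^v\le D$. Thus $v\le w$ and $S_0\le S=1+Sw$. The two pointwise bounds now follow from (\ref{one1}) and (\ref{max}), and (\ref{lin}) follows from (\ref{schur}).
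\end{proof}

\textit{Revealing the configuration.} Let $a,b$ be activities. For $t\in[0,1]$, put $c_t=(1-t)a+b$ and
\[
T_tG(\eta)=P_{c_t^\eta}(G^\eta),\qquad\mu_t(\mathrm d\eta)=\frac{Z(c_t^\eta)}{Z(a+b)}\,\nu_{ta}(\mathrm d\eta),\qquad q_t(x,\eta)=a^\eta(x)p_{c_t^\eta}(x).
\]
One may picture each point of $P_{a+b}$ as being of type $a$ or $b$, the points of type $a$ becoming visible at independent uniform times. Then $\mu_t$ is the law of the visible part, $T_t$ is the conditional expectation, and $q_t$ is the rate at which points appear. For $b=0$ this is the negative-fields localization of Chen and Eldan \cite{CE}, which was carried over to the continuum in \cite{KVZ}. We need only the following facts.

\begin{lem}\label{reveal}
Each $\mu_t$ is a probability measure, $\mu_0$ is the unit mass at the empty configuration, and $\mu_t(T_tG)=P_{a+b}(G)$. Moreover, $D_xT_tG(\eta)=\nabla_{c_t^\eta}G^\eta(x)$ and
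\begin{equation}\label{kol}
\partial_tT_tG=-\int q_t\,D_xT_tG\dd x,\qquad\frac{\mathrm d}{\mathrm dt}\mu_t(G)=\mu_t\Big(\int q_t\,D_xG\dd x\Big).
\end{equation}
If $b=0$, then $T_1G=G$, $\mu_1=P_a$, $q_1=a^\eta$ and $\mu_t(q_t(x,\cdot))=\rho_a(x)$.
\end{lem}

\begin{proof}
The first sentence follows from (\ref{split}) applied to $ta$ and $c_t$. The formula for $D_xT_tG$ is the definition of $\nabla$, and the first equation in (\ref{kol}) is (\ref{der}). For the second one, (\ref{palm}) gives, for a function $K$ on $\Omega$,
\[
\frac{\mathrm d}{\mathrm dt}\nu_{ta}(K)=\iint a^\eta(x)K(\eta+\delta_x)\dd x\,\nu_{ta}(\mathrm d\eta).
\]
Apply this to $K(\eta)=G(\eta)Z(c_t^\eta)$, using
\[
a^\eta(x)Z(c_t^{\eta+\delta_x})=q_tZ(c_t^\eta),\qquad\partial_tZ(c_t^\eta)=-Z(c_t^\eta)\int q_t\dd x .
\]
Finally, if $b=0$, then (\ref{palm}) and (\ref{split}) give
\[
Z(a)\,\mu_t(q_t(x,\cdot))=a(x)\int Z\big((1-t)(a^x)^\eta\big)\,\nu_{ta^x}(\mathrm d\eta)=a(x)Z(a^x).\qedhere
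\]
\end{proof}

\section{$W_1H$-inequality for $D<e$}\label{s3}

\textit{The inequality.} The following theorem contains (\ref{new}), for every boundary condition.

\begin{theorem}\label{main}
Assume that $D<e$. Let $a\le z$ be an activity with $m=\int_Ea\dd x>0$. Then, for every probability measure $Q$ on $\Omega$,
\[
h_{m/(1-w(D))}\big(W_{1,d_1}(Q,P_a)\big)\le H(Q|P_a).
\]
\end{theorem}

\begin{remark}
With $w=w(D)$, the deviation function is $(1-w)^{-1}h_m((1-w)r)$. For $0<D<1$ it is strictly larger than the one in (\ref{old}) at every $r>0$. It is equivalent to $r\log r$ as $r\to\infty$, as in the Poisson case, while (\ref{old}) gives $(1-D)r\log r$.
\end{remark}

The proof uses an elementary estimate. For $0\le w<1$ and $\xi\ge0$, let $\psi_w(\xi)=\min(\xi,w)1_{\{\xi\le2w\}}$.

\begin{lem}\label{calc}
Let $\lambda>0$, $0\le w<1$, $S=1/(1-w)$, $u\ge0$ and $|s|\le\lambda(1+S\min(u,w))$. Then
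\[
e^{-u}\big(e^{\min(s,\lambda+u)}-1-s\big)\le S^2e^{-w}h^*(\lambda)\Big[1+\tfrac49\psi_w\big(\lambda(S-1)\big)\Big].
\]
\end{lem}

\begin{proof}
The function
\[
j(s)=\frac{h^*(s)}{s^2}=\sum_{n\ge0}\frac{s^n}{(n+2)!}=\int_0^1(1-t)e^{st}\dd t
\]
is increasing and log-convex on $\R$. Since $(n+i+3)!\ge(n+2)!\,(i+3)!/2$, we have for $0\le r<r'\le1$
\begin{equation}\label{j}
\frac{j(r')-j(r)}{r'-r}=\sum_{n,i\ge0}\frac{r^n(r')^i}{(n+i+3)!}\le(2e-5)j(r)\le\tfrac49j(r).
\end{equation}
Put $y=\lambda S$, so that $\lambda(S-1)=y-\lambda=yw$. We have $|s|\le y$, and $e^{-u}s^2\le y^2e^{-w}$ by (\ref{max}).

If $s\le0$, the left-hand side equals $e^{-u}s^2j(s)\le y^2e^{-w}j(\lambda)=S^2e^{-w}h^*(\lambda)$, and we are done.

Let $s>0$ and $s'=\min(s,\lambda+u)$. The left-hand side is at most $e^{-u}h^*(s')$. If $y\le1$, this is at most $y^2e^{-w}j(y)$, and (\ref{j}) with $r=\lambda$, $r'=y$ gives the claim.

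Now let $y>1$. The function $k(t)=e^{-t}h^*(t)$ has derivative $te^{-t}$, so it increases on $\R^+$. Hence
\[
e^{-u}h^*(s')=e^{s'-u}k(s')\le e^\lambda k(y)=S^2e^{-w}h^*(\lambda)B(y),
\]
where
\[
B(y):=\frac{e^wk(y)}{S^2k(y/S)}=e^{w(1-y)}\frac{j(y)}{j(y/S)} .
\]
For fixed $w$, the function $B$ is non-increasing, because $yk'(y)/k(y)=1/j(y)$ decreases. By (\ref{j}), $B(1)\le1+\frac49w$. By log-convexity, $(\log j)'\le j'(2)/j(2)=2/(e^2-3)<\frac12$ on $[0,2]$, so $B(2)=e^{-w}j(2)/j(2-2w)\le1$. Therefore $B(y)\le1+\frac49\psi_w(yw)$ for all $y>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $w=w(D)$. By Theorem \ref{GL}, we must show that
\begin{equation}\label{goal}
\log P_a\big(e^{\lambda(F-P_a(F))}\big)\le\frac m{1-w}\,h^*(\lambda)
\end{equation}
for $\lambda>0$ and bounded $F$ with $|D_xF|\le1$.

\smallskip
\textit{Step 1. A maximum principle.} Use Lemma \ref{reveal} with $b=0$, and set
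\[
F_t=T_tF,\qquad V_t=T_te^{\lambda F},\qquad R_t=e^{-\lambda F_t}V_t,\qquad M(t)=\sup_\eta R_t(\eta).
\]
Then $R_1=1$, and the left-hand side of (\ref{goal}) is at most $\log M(0)$. Both $R_t$ and $\partial_tR_t$ are uniformly bounded, so $M$ is continuous.

Fix $t$ and $\eta$. Write $s=\lambda D_xF_t(\eta)$ and $u=u_{(1-t)a^\eta}(x)$, so that $q_t=a^\eta(x)e^{-u}$. By (\ref{kol}),
\[
-\partial_tR_t(\eta)=\int q_t\Big[e^{-\lambda F_t(\eta)}V_t(\eta+\delta_x)-(1+s)R_t(\eta)\Big]\dd x .
\]
We bound the first term in the bracket in two ways. It equals $e^sR_t(\eta+\delta_x)$, which is at most $e^sM(t)$. It is also at most $e^{\lambda+u}R_t(\eta)\le e^{\lambda+u}M(t)$, because $D_xF\le1$ and, by (\ref{palm}), $P_{c^x}\le e^{u_c(x)}P_c$ for every activity $c$. Therefore, with $L=m(1+2\lambda\|F\|_\infty)$,
\[
-\partial_tR_t\le M(t)\int a^\eta(x)e^{-u}\big(e^{\min(s,\lambda+u)}-1-s\big)\dd x+L\big(M(t)-R_t\big).
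\]
Let $w_t=w((1-t)D)$ and $S_t=1/(1-w_t)$. Lemma \ref{one}, with $(1-t)z$ in place of $z$, gives $|s|\le\lambda(1+S_t\min(u,w_t))$. By Lemma \ref{calc} and $\psi_{w_t}\le\psi_w$, the last integral is at most
\[
\gamma(t):=m\,h^*(\lambda)\,S_t^2e^{-w_t}\Big[1+\tfrac49\psi_w\big(\lambda(S_t-1)\big)\Big].
\]
Thus $-\partial_t(e^{-Lt}R_t)\le(L+\gamma(t))e^{-Lt}M(t)$. Integrating over $[t,1]$ and taking the supremum over $\eta$, we obtain
\[
e^{-Lt}M(t)\le e^{-L}+\int_t^1(L+\gamma(\tau))e^{-L\tau}M(\tau)\dd\tau .
\]
Gronwall's lemma yields $\log M(0)\le\int_0^1\gamma(t)\dd t$.

\smallskip
\textit{Step 2. The time integral.} If $D=0$, then $\gamma=mh^*(\lambda)$ and (\ref{goal}) follows. Otherwise take $S=S_t$ as the variable of integration. With $v=1-1/S$ we have $(1-t)D=ve^v$, so $S^2e^{-v}|\mathrm dt|=D^{-1}(1+v)\dd S$. The range of $S$ is $[1,1/(1-w)]$, of length $w/(1-w)$, and $w/D=e^{-w}$. Hence
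\begin{equation}\label{avg}
\int_0^1\gamma\dd t=\frac{m\,h^*(\lambda)}{1-w}\,e^{-w}\Big\langle(1+v)\Big[1+\tfrac49\psi_w\big(\lambda(S-1)\big)\Big]\Big\rangle,
\end{equation}
where $\langle\cdot\rangle$ is the mean over this range. Now
\[
\langle1+v\rangle=2+\frac{(1-w)\log(1-w)}w=1+\sum_{n\ge1}\frac{w^n}{n(n+1)}\le1+\frac w2+\frac{w^2}6+\frac{w^3}3 .
\]
The mean of $\psi_w$ over an interval $[0,X]$ is largest for $X=2w$, where it equals $3w/4$. Since $v\le w<1$, the mean in (\ref{avg}) is at most
\[
1+\frac w2+\frac{w^2}6+\frac{w^3}3+\frac{w(1+w)}3\le1+w+\frac{w^2}2+\frac{w^3}6\le e^w .
\]
This proves (\ref{goal}).
\end{proof}

\begin{remark}
Translation invariance played no role. The proof works for any symmetric kernel $g(x,y)\in[0,1]$ with $\sup_x\int g(x,y)a(y)\dd y\le D$, provided that Lemma \ref{one} is applied to the activities dominated by $(1-t)a$. Take cells $E_i$ of mass $\delta_i$, and $g=1-e^{-\gamma_{ij}}$ on $E_i\times E_j$. The occupation numbers then form the discrete spin system of \cite[Section 3]{MSWW}. For the $\ell^1$-metric, it therefore has the deviation function $h_c$ with $c=\sum_i\delta_i/(1-w(D))$ whenever $D=\sup_j\sum_i\delta_i(1-e^{-\gamma_{ij}})<e$. The terms $\delta_i^2/4$ of \cite[Theorem 3.3]{MSWW} are not needed.
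\end{remark}

\textit{Sharpness.} Fix the dimension. Let $c^*(D)\in[0,\infty]$ be the infimum of the numbers $c$ such that $h_{cz|E|}(W_{1,d_1}(\cdot,P^\phi))\le H(\cdot|P^\phi)$ for all $z$ and $\phi\ge0$ with Dobrushin constant $D$, all $E$ and all boundary conditions.

\begin{prop}\label{sharp}
If $0<D<e$ and $w=w(D)$, then
\[
\frac{e^{-w}}{1-w}\le c^*(D)\le\frac1{1-w}.
\]
If $D\ge e$, then $c^*(D)=\infty$.
\end{prop}

\begin{proof}
The upper bound is Theorem \ref{main}. If $c$ is admissible, then letting $\lambda\to0$ in Theorem \ref{GL} and truncating gives $\Var(\omega(f))\le cz|E|$ for $|f|\le1$. We bound this variance from below for a weak and nearly bipartite interaction.

\smallskip
\textit{Step 1. The example.} Let $D<e$, $0<\delta<1/2$ and $0<\varepsilon<1$. Let $U$ be the union of the two cubes $\{|x\pm e_1|_\infty<\delta\}$, where $e_1$ is the first basis vector. Take
\[
g=\varepsilon1_U,\qquad z=\frac D{\varepsilon|U|},\qquad E=[-N,N]^d,\qquad E_n=[-N+2n,N-2n]^d,
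\]
with empty boundary condition. The map $\Theta(v)=De^{-v}$ sends $[0,D]$ into itself, and $0\le(\Theta\circ\Theta)'=D\Theta e^{-\Theta}\le D/e<1$. So the intervals $I_n=\Theta^n([0,D])$ shrink to $\{w\}$.

We claim that, for fixed $n$ and $i$, the distance from $u_a(x)$ to $I_n$ tends to $0$ as $\varepsilon\to0$, uniformly in $x\in E_n$ and in activities with $(1-\varepsilon)^iz\le a\le z$. This is clear for $n=0$. If $x\in E_{n+1}$, then $x+U\subset E_n$, and the activities $a_t$ in (\ref{rec}) are at least $(1-\varepsilon)^{i+1}z$. By the claim for $(n,i+1)$, $u_a(x)$ is, up to $o(1)$, an average of values of $\Theta$ on $I_n$. This is the claim for $(n+1,i)$.

\smallskip
\textit{Step 2. The variance.} Take $a=z$ on $E$, and
\[
f(x)=(-1)^{\lfloor x_1\rfloor}1_{E_n}(x),\qquad G(\omega)=\omega(f)-\int f(x)a^\omega(x)\dd x .
\]
By (\ref{palm}) and (\ref{gnz}), $P_a(GK)=\int\rho_af\,P_{a^x}(D_xK)\dd x$ for every $K$. Hence $P_a(G)=0$, $P_a(G\,\omega(f))=\int\rho_af^2$ and
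\[
P_a(G^2)=\int\rho_af^2\dd x+z^2\iint f(x)f(y)g(x-y)\,p_a(x)\,p_{a^x}(y)\dd x\dd y .
\]
If $x\in E_{n+1}$, $y-x\in U$ and $x_1$ is at distance more than $\delta$ from $\mathbb Z$, then $f(x)f(y)=-1$. Divide by $z|E|$, and let successively $\varepsilon\to0$, $N\to\infty$, $n\to\infty$ and $\delta\to0$. By Step 1, the upper and lower limits agree, and
\[
\frac{P_a(G\,\omega(f))}{z|E|}\to e^{-w},\qquad\frac{P_a(G^2)}{z|E|}\to e^{-w}-De^{-2w}=e^{-w}(1-w).
\]
The Cauchy--Schwarz inequality $\Var_a(\omega(f))\ge P_a(G\,\omega(f))^2/P_a(G^2)$ gives the lower bound.

Finally, let $D'<e\le D$. In the example for $D'$, modify $\phi$ outside $E-E$ so that the Dobrushin constant becomes $D$. This does not change $P^\phi$. So $c^*(D)\ge e^{-w(D')}/(1-w(D'))$, which tends to infinity as $D'\uparrow e$.
\end{proof}

\begin{remark}\label{gap}
Thus $c^*(D)$ is of exact order $(e-D)^{-1}$ as $D\uparrow e$. For the variance of linear observables, the example shows that the constant $e^{-w}/(1-w)$ in (\ref{lin}) is the best one. For the variance of a $1$-Lipschitz function, letting $\lambda\to0$ in (\ref{avg}) gives the constant $(1+w)e^{-w}/(1-w)$, which is within a factor $2$ of the best one. We have not determined the exact value of $c^*(D)$.
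\end{remark}

\section{The range of validity for a given interaction}\label{s4}

Proposition \ref{sharp} concerns all interactions at once, and a particular one may behave well for much larger $D$. We now fix $\phi$ and $z$ and assume only that $D<\infty$. Call $F$ \emph{regular} if it is bounded and $\inf F>0$.

\begin{theorem}\label{equiv}
The following properties are equivalent. In each, the constant does not depend on $E$ or on the activity $a\le z$, and so not on the boundary condition.
\begin{enumerate}
\item[(a)] There is $\chi\ge1$ such that, for the empty boundary condition and all continuous $f$,
\[
\Var_{P^\phi}(\omega(f))\le\chi z\int_Ef^2\dd x .
\]
\item[(b)] There is $K$ such that, for all bounded $F$,
\[
\Var_a(F)\le K\,P_a\Big(\int a^\omega(x)(D_xF)^2\dd x\Big).
\]
\item[(c)] There is $K$ such that, for all regular $F$,
\[
\Ent_a(F)\le K\,P_a\Big(\int a^\omega(x)\,F\,h\Big(\frac{D_xF}F\Big)\dd x\Big).
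\]
\item[(d)] There is $K$ such that, for all continuous $0<\varphi\le M$ and all $Q$,
\[
\frac1M\,h_c\big(W_{1,d_\varphi}(Q,P_a)\big)\le H(Q|P_a),\qquad c=\frac{Kz}M\int_E\varphi^2\dd x .
\]
\end{enumerate}
Property (a) implies the other three with $K=e\max(1,32D)^{6\chi e^{2D}}$.
\end{theorem}

\begin{remark}
For $\phi=0$ and $K=1$, (c) is Wu's inequality \cite{Wu00} and (d) is \cite[Theorem 2.6]{MSWW}. Since $Fh(D_xF/F)\le D_xF\,D_x\log F$, (c) implies the $L^1$-log-Sobolev inequality. The latter implies (b) by linearization, so it too is equivalent to (a). The equivalence of (b) with a variance bound for linear observables is essentially in \cite{KVZ}. What is new here is that such a bound implies (c) and (d).
\end{remark}

\textit{Entropic independence.} For a regular $F$ with $P_a(F)=1$, consider the inequality
\begin{equation}\label{EI}
\int\rho_a\,h(\nabla_aF)\dd x\le C\Ent_a(F).
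\end{equation}
This is the entropic independence of Anari et al.\ \cite{AJKPV}. The plan of deriving it from covariance bounds and integrating it along a localization comes from the theory of discrete spin systems; see \cite{CE,CCYZ}.

\begin{lem}\label{EIlem}
Inequality (\ref{EI}) holds in the following cases:
\begin{enumerate}
\item[(i)] with $C=1$, if $\Var_b(\omega(f))\le\int\rho_bf^2$ for all activities $b$ and all $f$;
\item[(ii)] with $C=1+32\sigma D$, if $a\le\sigma z$ and $\sigma D\le1/32$;
\item[(iii)] with $C=6\chi e^{2D}$, if $a\le z$ and, for some $\chi\ge1$,
\begin{equation}\label{V}
\Var_b(\omega(f))\le\chi\int bf^2\dd x\qquad\text{for all }b\le z\text{ and all }f .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Write $\rho=\rho_a$, $y=\nabla_aF$ and $H=\Ent_a(F)$. The function $y$ is bounded, with $\inf y>-1$. By (\ref{cov}), the measure $FP_a$ has intensity $\rho(1+y)$. The variational formula for the entropy gives, for every $f$,
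\begin{equation}\label{DV}
H\ge\int\rho fy\dd x-\Lambda(f),\qquad\Lambda(f):=\log\frac{Z(ae^f)}{Z(a)}-\int\rho f\dd x .
\end{equation}
The choice $e^f=1+y$ yields
\begin{equation}\label{R}
H\ge\int\rho h(y)\dd x-R(y),\qquad R(v):=\log\frac{Z(a(1+v))}{Z(a)}-\int\rho v\dd x .
\end{equation}
With $a_s=a(1+sv)$ and $v_s=v/(1+sv)$, Taylor's formula reads
\begin{equation}\label{taylor}
R(v)=\int_0^1(1-s)\Big[\Var_{a_s}(\omega(v_s))-\int\rho_{a_s}v_s^2\dd x\Big]\dd s .
\end{equation}

(i) Here $R(y)\le0$ by (\ref{taylor}).

(ii) Let $\varepsilon=\sigma D$ and $v=\min(y,1)$. Then $a_s\le2\sigma z$, and $1/(1-w(2\varepsilon))\le1+4\varepsilon$. By (\ref{lin}), the bracket in (\ref{taylor}) is at most $4\varepsilon\int a_sv_s^2\le4\varepsilon(1-s)^{-1}\int av^2$. So $R(v)\le4\varepsilon\int av^2$.

By (\ref{der}) and $p\le1$, replacing $v$ by $y$ increases $\log Z(a(1+v))$ by at most $\int a(y-v)$. Also $a-\rho\le\varepsilon a$. Therefore
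\[
R(y)\le4\varepsilon\int av^2+\varepsilon\int a(y-v)\le4\varepsilon\int a\min(y^2,|y|)\le16\varepsilon\int\rho h(y).
\]
The last step uses $a\le e^\varepsilon\rho\le\frac43\rho$ and $\min(y^2,|y|)\le3h(y)$, which holds because $h(y)/y^2$ decreases, $h(y)/y$ increases and $h(1)>1/3$. Now use (\ref{R}) and $(1-16\varepsilon)^{-1}\le1+32\varepsilon$.

(iii) Put $A=\chi e^{2D}$, and let $\|\cdot\|$ be the norm of $L^2(\rho\dd x)$. We first show that, for $G=\omega(f)$ and bounded $v\ge0$,
\begin{equation}\label{up}
P_{a(1+v)}(G)-P_a(G)\le A\|v\|\,\|f\|,
\end{equation}
even though $a(1+v)$ may exceed $z$. Apply Lemma \ref{reveal} to the pair $(av,a)$, so that only the additional points are revealed. The left-hand side of (\ref{up}) equals
\[
\mu_1(T_1G)-\mu_0(T_1G)=\int_0^1\mu_t\Big(\int q_t\,\nabla_{a^\eta}G\dd x\Big)\dd t .
\]
Fix $\eta$ and let $b=a^\eta$. Then $b\le z$, $b\le e^D\rho$ and $0\le q_t\le vb\le e^Dv\rho_b$. By (\ref{cov}), the Cauchy--Schwarz inequality and (\ref{V}),
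\[
\int v\rho_b|\nabla_bG|\dd x=\Cov_b\big(\omega(v\operatorname{sgn}\nabla_bG),\omega(f)\big)\le\chi e^D\|v\|\,\|f\| .
\]
This proves (\ref{up}). It follows that, for $f\ge0$,
\[
\Lambda(f)=\int_0^1\big(P_{ae^{sf}}(G)-P_a(G)\big)\dd s\le A\|e^f-1\|^2 .
\]
For $f\le0$, (\ref{V}) applies directly:
\[
\Lambda(f)=\int_0^1(1-s)\Var_{ae^{sf}}(G)\dd s\le\frac A2\|f\|^2 .
\]
Take first $f=\frac1{2A}\log(1+y^+)$ in (\ref{DV}). As $A\ge1$, we have $e^f-1\le(\sqrt{1+y^+}-1)/A$. Also $(\sqrt{1+r}-1)^2\le\frac14r\log(1+r)$. Hence
\[
H\ge\frac1{4A}\int_{\{y>0\}}\rho\,y\log(1+y)\dd x\ge\frac1{4A}\int_{\{y>0\}}\rho h(y)\dd x .
\]
Take next $f=\min(y,0)/A$. Since $h(y)\le y^2$, we get $H\ge\frac1{2A}\int_{\{y<0\}}\rho h(y)\dd x$. Together these give (\ref{EI}) with $C=6A$.
\end{proof}

\begin{lem}\label{LSI}
Let $C:(0,1]\to[1,\infty)$ be bounded and measurable. Suppose that (\ref{EI}) holds with constant $C(\sigma)$ for all activities $a\le\sigma z$. Then (c) holds with
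\[
K=\exp\int_0^1\frac{C(\sigma)-1}\sigma\dd\sigma .
\]
\end{lem}

\begin{proof}
Let $a\le z$ and let $F$ be regular. Use Lemma \ref{reveal} with $b=0$, and put $F_t=T_tF$ and
\[
\mathcal H(t)=\int\Ent_{(1-t)a^\eta}(F^\eta)\,\mu_t(\mathrm d\eta)=P_a(F\log F)-\mu_t(F_t\log F_t).
\]
This function is $C^1$ on $[0,1]$, with $\mathcal H(0)=\Ent_a(F)$ and $\mathcal H(1)=0$. By (\ref{kol}),
\[
-\mathcal H'(t)=\mu_t\Big(\int q_t\,F_t\,h\Big(\frac{D_xF_t}{F_t}\Big)\dd x\Big).
\]
Since $(1-t)q_t=\rho_{(1-t)a^\eta}$, inequality (\ref{EI}) for $F^\eta/F_t(\eta)$ gives $-(1-t)\mathcal H'(t)\le C(1-t)\mathcal H(t)$. Integration gives $\mathcal H(t)\ge(1-t)\mathcal H(0)/K$. Letting $t\uparrow1$, we obtain $\mathcal H(0)\le-K\mathcal H'(1)$, which is (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
(a)$\Rightarrow$(c). We first derive (\ref{V}). Extend $b\le z$ by $0$ outside $E$. In each cube $\Delta$ of a grid of mesh $1/n$, choose a closed subcube of volume $z^{-1}\int_\Delta b$, and let $A_n$ be the union of the non-trivial ones. The sets $A_n$ are compact and uniformly bounded, and $z1_{A_n}\to b$ weakly$^*$ in $L^\infty$. All tensor powers then converge weakly$^*$ too. So, for continuous $f$ on $\R^d$, the series defining $\nu_{z1_{A_n}}(\omega(f)^i)$, $i=0,1,2$, converge to those for $b$, by dominated convergence. Applying (a) on $A_n$ and passing to the limit gives (\ref{V}) for continuous $f$. For fixed $b$, both sides of (\ref{V}) are continuous in $f\in L^2(E)$, so it holds for all $f$.

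By Lemma \ref{EIlem}, we may now take $C(\sigma)=1+32\sigma D$ if $\sigma D\le1/32$, and $C(\sigma)=6\chi e^{2D}$ otherwise. Lemma \ref{LSI} gives (c) with the stated $K$.

(c)$\Rightarrow$(b). Apply (c) to $1+\varepsilon F$ and let $\varepsilon\to0$. The constant is unchanged.

(c)$\Rightarrow$(d). We use Herbst's argument as in \cite{Wu00}. Let $F$ be bounded with $|D_xF|\le\varphi(x)$, and put $\ell(\lambda)=\log P_a(e^{\lambda(F-P_a(F))})$. The function $\zeta(s)=h(e^s-1)=se^s-e^s+1$ increases on $\R^+$ and satisfies $\zeta(s)\le\zeta(|s|)$. So (c), applied to $e^{\lambda F}$, gives
\[
\Big(\frac{\ell(\lambda)}\lambda\Big)'\le Kz\int_E\frac{\zeta(\lambda\varphi)}{\lambda^2}\dd x=Kz\int_E\partial_\lambda\frac{h^*(\lambda\varphi)}\lambda\dd x .
\]
Integrating, and using that $h^*(s)/s^2$ increases, we get
\begin{equation}\label{lap}
\ell(\lambda)\le Kz\int_Eh^*(\lambda\varphi)\dd x\le\frac cM\,h^*(\lambda M).
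\end{equation}
The right-hand side is the transform of $h_c/M$, so Theorem \ref{GL} yields (d) with the same $K$.

(b)$\Rightarrow$(a). Apply (b) to truncations of $\omega(f)$.

(d)$\Rightarrow$(a). By Theorem \ref{GL}, (d) gives $\ell(\lambda)\le\frac cMh^*(\lambda M)$. Letting $\lambda\to0$, we get $\Var_a(F)\le Kz\int_E\varphi^2$. Take $\varphi=|f|+\varepsilon$ and truncations of $\omega(f)$, and let $\varepsilon\to0$.
\end{proof}

\textit{Applications.} Under (\ref{beta}), property (a) is a consequence of the Poincar\'e inequality of \cite{KKO}; see also \cite{GJ}. We need the exact constant in finite volume and for variable activities, so we include a proof. It follows the trickle-down method of Anari, Koehler and Vuong \cite{AKV}.

\begin{lem}\label{spec}
If $z\beta<1$ and $a\le z$, then $\Var_a(\omega(f))\le(1-z\beta)^{-1}\int\rho_af^2\dd x$.
\end{lem}

\begin{proof}
Fix $E$. For $0<\sigma\le1$, let $\kappa(\sigma)$ be the least constant such that $\Var_a(\omega(f))\le\kappa(\sigma)\int\rho_af^2$ for all $a\le\sigma z$ and all $f$. The function $\kappa$ is positive and non-decreasing, and it is bounded by (\ref{schur}) and (\ref{crude}). By (\ref{cov}),
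\[
\Var_a(\omega(f))=\int\rho_af^2\dd x+\iint f(x)f(y)\rho_a(x)\big(\rho_{a^x}(y)-\rho_a(y)\big)\dd x\dd y .
\]
For $a\le\tau z$ we have $\rho_{a^x}(y)-\rho_a(y)=\rho_a(y)(-g(x-y)+O(\tau))$, uniformly. Plancherel's formula and the Cauchy--Schwarz inequality then give $\kappa(\tau)\le1+\tau z\beta+O(\tau^2)$ as $\tau\to0$.

Let $a\le\sigma z$ and $F=\omega(f)$. By (\ref{cov}) and the Cauchy--Schwarz inequality, $\int\rho_c(\nabla_cF)^2\le\kappa(s)^2\int\rho_cf^2$ for all activities $c\le sz$. Lemma \ref{reveal} with $b=0$ gives, for $t<1$,
\begin{align*}
\Var_a(F)&=\int\Var_{(1-t)a^\eta}(F)\,\mu_t(\mathrm d\eta)+\int_0^t\mu_s\Big(\int q_s(D_xT_sF)^2\dd x\Big)\dd s\\
&\le\Big[(1-t)\kappa\big((1-t)\sigma\big)+\int_0^t\kappa\big((1-s)\sigma\big)^2\dd s\Big]\int\rho_af^2\dd x .
\end{align*}
Thus $\sigma\kappa(\sigma)\le Y(\sigma):=\tau\kappa(\tau)+\int_\tau^\sigma\kappa(s)^2\dd s$ for $0<\tau\le\sigma\le1$. So $Y'\le Y^2/\sigma^2$ almost everywhere, and
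\[
\frac1{\kappa(1)}\ge\frac1{Y(1)}\ge1+\frac1\tau\Big(\frac1{\kappa(\tau)}-1\Big).
\]
Letting $\tau\to0$ gives $1/\kappa(1)\ge1-z\beta$.
\end{proof}

\begin{cor}\label{cor}
Properties (c) and (d) of Theorem \ref{equiv} hold if $D<e$, if $z<e/\Delta_\phi$, or if $z\beta<1$. If $\hat g\ge0$, they hold for every $z>0$ with $K=1$. In that case, for every boundary condition and every $Q$,
\[
h_{z|E|}\big(W_{1,d_1}(Q,P^\phi)\big)\le H(Q|P^\phi).
\]
\end{cor}

\begin{proof}
For $D<e$ and for $z\beta<1$, property (a) follows from (\ref{lin}) and Lemma \ref{spec}, respectively. For $z<e/\Delta_\phi$, the spectral gap theorem of \cite{KVZ} states that (b) holds for every $\phi\ge0$ with $g\in L^1$, with a constant depending only on $\phi$ and $z$.

If $\hat g\ge0$, then $\beta=0$, and Lemma \ref{spec} applies to every $z$. Lemma \ref{EIlem}(i) and Lemma \ref{LSI} give (c) with $K=1$, and (\ref{lap}) gives (d) with $K=1$.
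\end{proof}

\begin{remark}
For hard spheres, $\beta$ is computed in \cite{GJ}. The condition $z\beta<1$ covers $D<7.5$ in dimension $2$, $D<11.6$ in dimension $3$, and $D<(e/2+o(1))^{d/2}$ as $d\to\infty$. An example with $\hat g\ge0$ is $\phi(x)=-\log(1-e^{-|x|^2})$. The value $K=1$ cannot be lowered, since $\Var(\omega(E))/(z|E|)\to1$ as $|E|\to0$ for the empty boundary condition. In this positive definite case, (c) is a continuum counterpart of the Wu-type inequality of Chen and Wang \cite{CW} for ultra-log-concave distributions.
\end{remark}

\begin{remark}\label{last}
Theorem \ref{equiv} identifies the activities at which the whole family (d) holds. We do not know whether the single inequality with $\varphi=1$ already implies (a). The constant $K$ obtained from (a) is crude. For $\varphi=1$ and $D<e$, Theorem \ref{main} is much more precise.
\end{remark}

\end{document}
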